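\documentclass{amsart}
\title{Comparison of types for classical groups and inner forms of $\mathrm{GL}_{N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{mathrsfs}
\usepackage{amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\cay}{cay}
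\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\gfra}{\mathfrak{g}}
\newcommand{\hfra}{\mathfrak{h}}
\newcommand{\jfra}{\mathfrak{j}}
\newcommand{\mfra}{\mathfrak{m}}
\newcommand{\nfra}{\mathfrak{n}}
\newcommand{\ofra}{\mathfrak{o}}
\newcommand{\pfra}{\mathfrak{p}}
\newcommand{\zfra}{\mathfrak{z}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of a general linear, unitary, symplectic or special orthogonal group over a non-archimedean local field of odd residual characteristic $p$.
We show that the types for $G$ built from tame semisimple strata are exactly the types of Yu and Kim--Yu.
The comparison of Mayeux and Yamamoto is the case of supercuspidal representations of inner forms of $\GL_{N}$.
As an application, we describe the image of Yu's construction for every odd $p$, and we determine exactly when the construction is exhaustive.
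\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F_{0}$ be a non-archimedean local field whose residual characteristic $p$ is odd.
Let $G$ be either an inner form $\GL_{m}(D)$ of $\GL_{N}(F_{0})$ (the \emph{linear case}), or a unitary, symplectic or special orthogonal group over $F_{0}$, quaternionic forms included (the \emph{classical case}).

There are two families of types for $G$.
The first starts from strata and lattice sequences.
For supercuspidal representations it is due to Bushnell--Kutzko \cite{BK}, S\'echerre--Stevens \cite{SS}, Stevens \cite{St2} and Skodlerack \cite{Sk3}, and it is always exhaustive.
Miyauchi--Stevens \cite{MS} and Skodlerack--Ye \cite{SY} extended it to all Bernstein components of classical groups.
The second starts from twisted Levi subgroups and generic characters, and is due to Yu \cite{Yu} and Kim--Yu \cite{KY}.
Fintzen \cite{Fi1} proved that it is exhaustive if $p$ does not divide the order of the absolute Weyl group $W$.

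The two families were compared by Mayeux for $\GL_{N}$ and by Yamamoto for its inner forms.

\begin{thm}[{\cite{May}, \cite{Ya}, \cite{MY}}]
\label{known}
Let $G=\GL_{m}(D)$.
The pairs $(K^{d},\rho_{d})$ attached to Yu data are the pairs $(\hat{J},\Ind_{\tilde{J}}^{\hat{J}}\tilde{\lambda})$, where $(\tilde{J},\tilde{\lambda})$ is an extended maximal simple type with tame stratum and $\hat{J}\supset\tilde{J}$ is a group depending only on the stratum.
\end{thm}

We remove both the restriction to the linear case and the restriction to supercuspidal representations.
A semisimple stratum is written $(\beta,x)$, where $\beta\in\Lie(G)$ and $x$ is a rational point of the building of $G$.
It is \emph{tame} if $\beta$ generates a product of tamely ramified field extensions.
A \emph{character datum} $\Xi$ is a Yu datum without its depth-zero part, with no condition on the point or on the center of $G^{0}$.
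The remaining notation is recalled in \S\ref{Stevens} and \S\ref{Yu}.

\begin{thm}[Propositions \ref{charStoY} and \ref{charYtoS}]
\label{A}
Fix a rational point $x$ of the building of $G$.
The semisimple characters $(H^{1}(\beta,x),\theta)$ of $G$ with $\beta$ tame are exactly the pairs $(K_{+}(\Xi),\theta_{\Xi})$ attached to character data $\Xi$ at $x$.
In both directions one can arrange that $G_{\beta}=G^{0}$ and $J^{1}(\beta,x)=K_{1}(\Xi)$.
\end{thm}

\begin{thm}[Theorems \ref{Main1} and \ref{Main2}]
\label{B}
\leavevmode
\begin{enumerate}
\item The tame cuspidal types $(\hat{J},\kappa\otimes\tau)$ of $G$ are exactly the pairs $(K(\Xi),\kappa_{\Xi}\otimes\rho)$ attached to Yu data.
\item The tame semisimple types $(J_{P},\lambda_{P})$ of $G$ are exactly the Kim--Yu types.
\end{enumerate}
In both statements the groups are equal and the representations are isomorphic.
\end{thm}

In Theorem \ref{known} the depth-zero parts are related by an unspecified character.
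Remark \ref{explicit} makes this relation explicit.

\begin{cor}[Corollaries \ref{tame} and \ref{blocks}]
\leavevmode
\begin{enumerate}
\item An irreducible supercuspidal representation of $G$ arises from Yu's construction if and only if it contains a tame semisimple character.
\item A Bernstein component $[M,\sigma]_{G}$ has a Kim--Yu type if and only if $\sigma$ arises from Yu's construction for $M$.
\end{enumerate}
\end{cor}

\begin{thm}[Theorem \ref{exhaust}]
\label{D}
Yu's construction gives all irreducible supercuspidal representations of $G$ if and only if every elliptic maximal torus of $G$ splits over a tamely ramified extension.
Explicitly, the condition is the following.
\begin{center}
\begin{tabular}{l|l}
$G$ is an inner form of & condition\\ \hline
$\GL_{N}$ & $p\nmid N$\\
$\mathrm{U}_{N}$ & $p>N$\\
$\Sp_{2n}$, $\SO_{2n+1}$, or non-split quasi-split $\SO_{2n}$ & $p>n$\\
split $\SO_{2n}$ & $p\geq n$
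\end{tabular}
\end{center}
\end{thm}

So for a classical group and odd $p$, the condition $p\nmid|W|$ is necessary with one family of exceptions: exhaustion holds for the inner forms of split $\SO_{2p}$, although $p$ divides $|W|$.

We do not treat $p=2$.
In the linear case, ``semisimple type'' refers to the construction from semisimple characters in Definition \ref{sstype}.
We do not claim that its groups coincide with those chosen in \cite{BK2} or \cite{SS6}.

Several ideas come from earlier work.
Standard representatives and factorization of characters go back to Howe \cite{Ho}, and refactorization to Hakim--Murnaghan \cite{HM}.
Proposition \ref{factor} extends the factorization of simple characters in \cite{May} and \cite{Ya}.
Latham--Nevins restricted character data to fixed-point subgroups (see \cite[\S3]{BN}), and Bourgeois--Nevins \cite{BN} lifted them by a top-down procedure close to that of Proposition \ref{charYtoS}.
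The paper \cite{BN} compares Kim--Yu data for two groups, does not involve strata, and assumes that $p$ is prime to the order of the Weyl group of the ambient group.
The relation between Weil representations and $\beta$-extensions was studied by Blondel \cite{Bl}, and the tameness of tori by Fintzen \cite{Fi3}.

The paper is organized as follows.
The two constructions are recalled in \S\ref{Stevens} and \S\ref{Yu}.
In \S\ref{Tame} we read off the semisimplicity of a tame stratum, and a defining sequence, from the eigenvalues of $\beta$.
In \S\ref{Levi} we compare the compact open subgroups.
In \S\ref{Ext} we compare Yu's extension of the Heisenberg representation with $\beta$-extensions, and in \S\ref{Fact} we factor tame semisimple characters.
The two directions of Theorems \ref{A} and \ref{B} are proved in \S\ref{StoY} and \S\ref{YtoS}, and Theorem \ref{D} in \S\ref{Exh}.
\bigbreak

\noindent{\bfseries Notation}\quad
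Representations are smooth and complex.
An algebraic group over $F_{0}$ and its group of rational points are denoted by the same letter, and $\Bscr(G)$ is the enlarged building.
We fix a uniformizer $\varpi$ of $F_{0}$, the valuation $\ord$ on $\bar{F}_{0}$ with $\ord\varpi=1$, and a character $\psi$ of $F_{0}$ of conductor $\pfra_{F_{0}}$.

Let $A=\End_{D}(V)$ be a simple algebra of degree $N$ over its center $F$.
In the linear case, $F=F_{0}$ and $G=A^{\times}$.
In the classical case, $A$ has an involution $a\mapsto\bar{a}$ whose fixed field in $F$ is $F_{0}$, and $G$ is the identity component of $\{g\mid g\bar{g}=1\}$.
If the involution is orthogonal we assume $N\geq3$.
The Lie algebra $\gfra$ is $A$ in the linear case and $\{y\mid\bar{y}=-y\}$ in the classical case.
For $c,y\in A$ we put
\[
X_{c}(y)=\Tr_{F/F_{0}}\Trd_{A/F}(cy),\qquad\psi_{c}(1+y)=\psi(X_{c}(y)).
\]
The letter $M$ denotes a Levi subgroup of a parabolic $F_{0}$-subgroup of $G$, possibly $G$ itself, and $M_{\beta}=\Cent_{M}(\beta)$.

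\section{Types attached to semisimple strata}
\label{Stevens}

We follow \cite{St1}, \cite{SkS} and \cite{MS} for $D=F$, and \cite{Se}, \cite{Sk1} and \cite{Sk2} in general.
Filtrations are indexed by real numbers.

\subsection{Strata}

By \cite{BL} and \cite{BS}, a rational point $x\in\Bscr(A^{\times})$ is given by an $\ofra_{D}$-lattice sequence $\Lambda$ in $V$, and $\Bscr(G)$ consists of the self-dual points in the classical case.
If $e$ is the $\ofra_{F_{0}}$-period of $\Lambda$, we put
\[
A_{t}=A_{x,t}=\mathfrak{P}_{\lceil te\rceil}(\Lambda),\qquad A_{t+}=\bigcup_{u>t}A_{u},\qquad v(y)=\sup\{t\mid y\in A_{t}\}.
\]
For a subalgebra $B$ we put $B_{t}=B\cap A_{t}$.
If $E\subset A$ is a product of extension fields of $F$, we say that $x$ is \emph{adapted} to $E$ when $\Lambda$ is an $\ofra_{E}$-lattice sequence.

Suppose that $\beta\neq0$ generates a field to which $x$ is adapted, and let $B=\Cent_{A}(\beta)$.
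The normalized critical exponent $k(\beta)$ is the least $k\in e^{-1}\Z$ with $k\geq v(\beta)$ such that
\[
y\in A_{0},\quad v([\beta,y])>k\quad\Longrightarrow\quad y\in B_{0}+A_{0+}.
\]
It depends only on the minimal polynomial of $\beta$ (\cite[\S5.1]{BK2}, \cite[Proposition 2.25]{Se}).

\begin{defn}
Let $t\geq0$ and $\beta\in A$.
\begin{enumerate}
\item $(\beta,x)$ is simple at level $t$ if $\beta=0$, or if $F[\beta]$ is a field, $x$ is adapted to it, and $t<-k(\beta)$.
\item Suppose that $F[\beta]$ is a product of fields to which $x$ is adapted, with corresponding decompositions $V=\bigoplus V^{k}$ and $\beta=\sum\beta^{(k)}$.
Then $(\beta,x)$ is semisimple at level $t$ if each $\beta^{(k)}$ is simple at level $t$, and if for $k\neq l$ no element of $\End_{D}(V^{k}\oplus V^{l})$ congruent to $\beta^{(k)}+\beta^{(l)}$ modulo $A_{-t}$ is simple at level $t$.
\end{enumerate}
A semisimple stratum is a pair which is semisimple at level $0$.
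\end{defn}

This is the usual notion for $[\Lambda,n,\lfloor te\rfloor,\beta]$.

\subsection{Semisimple characters}

Let $(\beta,x)$ be a semisimple stratum and $B=\Cent_{A}(\beta)$.
If $\beta\neq0$, let $r$ be the least level at which it is not semisimple.
Choose $\gamma\in\beta+A_{-r}$ which preserves each $V^{k}$ and is semisimple at level $r$.
One defines $\hfra(0)=\jfra(0)=A_{0+}$ and
\[
\hfra(\beta)=B_{0+}+\bigl(\hfra(\gamma)\cap A_{r/2+}\bigr),\qquad\jfra(\beta)=B_{0+}+\bigl(\jfra(\gamma)\cap A_{r/2}\bigr).
\]
Put $\tilde{H}^{u+}(\beta)=1+(\hfra(\beta)\cap A_{u+})$.

\begin{defn}
\label{sschar}
The set $\Cscr(0,u)$ consists of the trivial character.
For $\beta\neq0$ and $0\leq u<r$, put $u'=\max\{u,r/2\}$.
Then $\Cscr(\beta,u)$ is the set of characters $\theta$ of $\tilde{H}^{u+}(\beta)$ such that:
\begin{enumerate}
\item the restriction of $\theta$ to $\tilde{H}^{u'+}(\beta)=\tilde{H}^{u'+}(\gamma)$ lies in $\psi_{\beta-\gamma}\Cscr(\gamma,u')$;
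\item if $F[\beta]$ is a field, $\theta$ is fixed by the normalizer of $\Lambda$ in $B^{\times}$, and its restriction to $1+B_{u+}$ factors through the reduced norm of $B$;
\item if $F[\beta]$ is not a field, the restriction of $\theta$ to $\tilde{H}^{u+}(\beta^{(k)})$ lies in $\Cscr(\beta^{(k)},u)$ for every $k$.
\end{enumerate}
\end{defn}

These objects do not depend on $\gamma$.
For $\beta\in\gfra$ and $x\in\Bscr(G)$ we put
\begin{gather*}
H^{1}=H^{1}(\beta,x)=G\cap(1+\hfra(\beta)),\qquad J^{1}=J^{1}(\beta,x)=G\cap(1+\jfra(\beta)),\\
J=J(\beta,x)=G\cap(B_{0}+\jfra(\beta))^{\times}=(G_{\beta})_{x}J^{1}.
\end{gather*}
The set $\Cscr_{G}(\beta,x)$ of \emph{semisimple characters of $G$} consists of the restrictions to $H^{1}$ of the elements of $\Cscr(\beta,0)$.
In the classical case, the characters fixed by $g\mapsto\bar{g}^{-1}$ already give all these restrictions.

The following is a consequence of the matching theorem and of the invariance of the ramification index of simple characters under intertwining.

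\begin{thm}[{\cite[Theorem 10.1]{SkS}, \cite{KSS}, \cite{Sk1}, \cite{Sk2}}]
\label{matching}
If $\theta\in\Cscr_{G}(\beta,x)$ and $\theta'\in\Cscr_{G}(\beta',x')$ intertwine in $G$, then there is a bijection between the field factors of $F[\beta]$ and of $F[\beta']$ which preserves ramification indices over $F$.
\end{thm}

\subsection{Cuspidal types and semisimple types}

A semisimple stratum $(\beta,x)$ is \emph{cuspidal for $M$} if $\beta\in\Lie(M)$, $x\in\Bscr(M_{\beta})$, the quotient $Z(M_{\beta})/Z(M)$ is compact, and $x$ maps to a vertex $[x]$ of the reduced building of $M_{\beta}$.
In this case put
\[
J_{M}=(M_{\beta})_{x}(J^{1}\cap M),\qquad\hat{J}_{M}=(M_{\beta})_{[x]}(J^{1}\cap M),\qquad\hat{J}=\hat{J}_{G}.
\]
An irreducible representation of $J_{M}$ or $\hat{J}_{M}$ trivial on $J^{1}\cap M$ is called \emph{cuspidal} if its restriction to $(M_{\beta})_{x,0}/(M_{\beta})_{x,0+}$ is cuspidal.

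\begin{defn}
\label{good}
Let $\theta\in\Cscr_{G}(\beta,x)$.
A representation of $J_{M}$ or $\hat{J}_{M}$ is good for $\theta$ if its restriction to $J^{1}\cap M$ is irreducible and contains $\theta|_{H^{1}\cap M}$, and its restriction to a Sylow pro-$p$ subgroup of $J_{M}$ is intertwined by every element of $M_{\beta}$.
\end{defn}

For cuspidal strata, $\beta$-extensions exist and are good.
In the linear case they are, by definition, the extensions of the Heisenberg representation intertwined by $G_{\beta}$, and they extend to $\hat{J}$ by \cite[\S8]{Ya}.
In the classical case $\hat{J}=J$, and we refer to \cite[Proposition 3.7, Theorem 4.1]{St2} and \cite[\S6]{Sk3}.

A \emph{cuspidal type} is a pair $(\hat{J},\kappa\otimes\tau)$, where $(\beta,x)$ is cuspidal for $G$, the restriction $\kappa|_{J}$ is a $\beta$-extension of some $\theta\in\Cscr_{G}(\beta,x)$, and $\tau$ is cuspidal.
In the linear case these are the induced pairs of Theorem \ref{known}, by \cite[\S8]{Ya}.

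\begin{thm}[{\cite{BK}, \cite{SS}, \cite{St2}, \cite{MS}, \cite{Sk3}}]
\label{exhS}
The representations compactly induced from cuspidal types are exactly the irreducible supercuspidal representations of $G$.
\end{thm}

\begin{defn}
\label{sstype}
Let $P=MU$ and $MU^{-}$ be opposite parabolic subgroups.
Let $(\beta,x)$ be tame and cuspidal for $M$, and let $\theta\in\Cscr_{G}(\beta,x)$.
Let $\lambda_{M}=\kappa_{M}\otimes\tau$ be a representation of $J_{M}$ with $\kappa_{M}$ good for $\theta$ and $\tau$ cuspidal.
The associated tame semisimple type is
\[
J_{P}=(H^{1}\cap U^{-})\,J_{M}\,(J\cap U),\qquad\lambda_{P}(u^{-}mu)=\lambda_{M}(m).
\]
\end{defn}

The covers $(J_{P},\lambda_{P})$ of \cite{MS} and \cite{SY} with tame stratum have this form, $\kappa_{M}$ being a $\beta$-extension in $M$.
That $J_{P}$ is a group and $\lambda_{P}$ a representation in the generality of Definition \ref{sstype} is part of Theorem \ref{Main1}.

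\section{Types by Yu and Kim--Yu}
\label{Yu}

\subsection{Character data}

A \emph{character datum} $\Xi=(x,(M^{i}),(r_{i}),(\Phi_{i}))$ of $M$ consists of:
\begin{itemize}
\item a tame twisted Levi sequence $M^{0}\subsetneq\dots\subsetneq M^{d}=M$ and a point $x\in\Bscr(M^{0})$;
\item real numbers $0=r_{-1}<r_{0}<\dots<r_{d-1}\leq r_{d}$;
\item for $i<d$, a character $\Phi_{i}$ of $M^{i}$ which is $M^{i+1}$-generic of depth $r_{i}$ relative to $x$;
\item a character $\Phi_{d}$ of $M$, of depth $r_{d}$ if $r_{d}>r_{d-1}$ and trivial otherwise.
\end{itemize}
For $M=G$ we write $G^{i}$ for $M^{i}$.
The associated groups are
\begin{align*}
K_{+}(\Xi)&=M^{0}_{x,0+}M^{1}_{x,r_{0}/2+}\cdots M^{d}_{x,r_{d-1}/2+},\\
K_{1}(\Xi)&=M^{0}_{x,0+}M^{1}_{x,r_{0}/2}\cdots M^{d}_{x,r_{d-1}/2}.
\end{align*}
Yu extends $\Phi_{i}|_{M^{i}_{x,0+}}$ to a character $\hat{\Phi}_{i}$ of $M^{i}_{x,0+}M_{x,r_{i}/2+}\supset K_{+}$, using the Moy--Prasad isomorphism and the projection $\Lie(M)\to\Lie(M^{i})$.
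We put $\theta_{\Xi}=\prod_{i}\hat{\Phi}_{i}|_{K_{+}}$.

\subsection{Yu's construction}

We call $\Xi$ \emph{cuspidal} if $Z(M^{0})/Z(M)$ is anisotropic and $[x]$ is a vertex for $M^{0}$.
We may then take $x$ rational.
Put ${}^{\circ}K=M^{0}_{x}K_{1}$ and $K=M^{0}_{[x]}K_{1}$.
Yu constructs a representation $\kappa_{\Xi}$ of $K$ on a tensor product $V_{0}\otimes\dots\otimes V_{d}$ with $\dim V_{d}=1$.
We write $Y^{i}\supset Y^{i}_{+}$ for the groups that he calls $J^{i}\supset J^{i}_{+}$.
We use the following facts.
\begin{itemize}
\item[(Y1)] $K_{+}$ is normal in $K_{1}=K_{+}Y^{1}\cdots Y^{d}$, contains each $Y^{i}_{+}$, and acts through $\theta_{\Xi}$.
The group $Y^{i+1}$ acts on $V_{i}$ by a Heisenberg representation of dimension $(Y^{i+1}:Y^{i+1}_{+})^{1/2}$.
It acts on $V_{j}$ trivially if $j<i$, and through $\Phi_{j}$ if $j>i$ (\cite[\S4, \S11]{Yu}, \cite[\S3.4]{HM}).
\item[(Y2)] For $g\in M^{0}$, the space $\Hom_{Y^{i+1}\cap{}^{g}Y^{i+1}}(V_{i},{}^{g}V_{i})$ is one-dimensional (\cite[Proposition 12.3]{Yu}).
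\item[(Y3)] There is a character $\epsilon_{\Xi}:K/K_{1}\to\{\pm1\}$ such that every element of $M^{0}$ intertwines $\epsilon_{\Xi}\kappa_{\Xi}$.
This is the corrected form of \cite[\S14]{Yu} proved by Fintzen--Kaletha--Spice \cite[\S4.1]{FKS}, applied at each step together with \cite[Lemma 13.7]{Yu}.
\end{itemize}
A \emph{Yu datum} is a cuspidal $\Xi$ together with an irreducible cuspidal representation $\rho$ of $K/K_{1}=M^{0}_{[x]}/M^{0}_{x,0+}$.
Yu's pair $(K^{d},\rho_{d})$ is $(K,\kappa_{\Xi}\otimes\rho)$.
It induces to an irreducible supercuspidal representation of $M$ (\cite{Yu}, \cite{Fi2}).

\subsection{Kim--Yu types}

Let $\Xi$ be a character datum of $G$ at a point $y$, whose characters are generic relative to all points.
Let $M^{0}$ be a Levi subgroup of $G^{0}$ such that $y\in\Bscr(M^{0})$ maps to a vertex.
Let $M$ be the centralizer in $G$ of the split center of $M^{0}$.
Restriction to the groups $M\cap G^{i}$ gives a cuspidal character datum $\Xi_{M}$ of $M$.
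Here one multiplies together the characters of consecutive groups that coincide, which changes none of the associated objects.

Assume that $y$ is \emph{generic}: for each $i$, the filtration at $y$ of the root groups of $G^{i}$ outside $M$ has no jump at $r_{i-1}/2$.
Let $\rho$ be an irreducible cuspidal representation of $M^{0}_{y}/M^{0}_{y,0+}$.
The \emph{Kim--Yu type} of $(\Xi,M^{0},\rho)$ is a representation of $\mathbf{K}=M^{0}_{y}K_{1}(\Xi)$.
Thus we always take $K_{M^{0}}=M^{0}_{y}$ in the notation of \cite{KY}.

\begin{thm}[{\cite[\S7, Theorem 7.5]{KY}}]
\label{KYthm}
The Kim--Yu type is a $G$-cover of $({}^{\circ}K(\Xi_{M}),\kappa_{\Xi_{M}}\otimes\rho)$.
The latter is a type for the inertial class of a supercuspidal representation of $M$ arising from Yu's construction.
\end{thm}

In particular, $\mathbf{K}=(\mathbf{K}\cap U^{-})\,{}^{\circ}K(\Xi_{M})\,(\mathbf{K}\cap U)$, and the type is trivial on the outer factors.

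\section{Tame semisimple strata}
\label{Tame}

\subsection{Tame subalgebras}

A subalgebra $E\subset A$ is \emph{tame} if it is a product of tamely ramified extensions of $F$.
An element $\beta$ is tame if $F[\beta]$ is.
Let $x$ be adapted to a tame $E$, and put $B=\Cent_{A}(E)$.

Let $F'/F$ be a tame Galois extension splitting $A$ and $E$.
By tame descent, $x$ defines a filtration of $A'=A\otimes_{F}F'$ which induces that of $A$.
Since $x$ lies in the building of the twisted Levi subgroup $B^{\times}$, the primitive idempotents $e_{a}$ of $E\otimes_{F}F'$ lie in $A'_{0}$.
Hence
\begin{equation}
\label{blocksv}
v(y)=\min_{a,b}v(e_{a}ye_{b}).
\end{equation}
It follows that $\pi_{B}(y)=\sum_{a}e_{a}ye_{a}$ is a $B$-bimodule projection $A\to B$ with
\[
\pi_{B}(A_{t})=B_{t},\qquad X_{c}\circ\pi_{B}=X_{c}\quad(c\in B).
\]
It commutes with the involution if $E$ is stable under it.
If $E=F[\beta]$, we index the $e_{a}$ by the eigenvalues of $\beta$, so that $e_{a}[\beta,y]e_{b}=(a-b)e_{a}ye_{b}$.

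\subsection{Standard expansions}

Let $C$ be the group of $z\in\bar{F}_{0}^{\times}$ such that $z^{k}\in\varpi^{\Z}$ for some $k$ prime to $p$.
For a finite tame extension $L/F_{0}$, the group $C\cap L$ maps bijectively to $L^{\times}/(1+\pfra_{L})$ (see \cite[\S5]{May}).
So each $a\in L$ has a unique convergent expansion
\[
a=\sum_{t}a^{[t]},
\]
where $a^{[t]}$ is zero or an element of $C\cap L$ of valuation $-t$.
Put $a^{>t}=\sum_{u>t}a^{[u]}$.
If $a^{[u]}\neq b^{[u]}$, their difference has valuation $-u$.
Therefore
\begin{equation}
\label{trunc}
\ord(a-b)\geq-t\iff a^{>t}=b^{>t}.
\end{equation}
By uniqueness, the expansion commutes with $F_{0}$-embeddings and with $a\mapsto-a$.

For tame $\beta\in A$ we define $\beta^{[t]},\beta^{>t}\in F[\beta]$ on each field factor.
If $\beta\in\gfra$, these elements lie in $\gfra$, because the involution is an $F_{0}$-automorphism of $F[\beta]$.

\begin{defn}
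Let $\Sigma(\beta)$ consist of $0$ and the eigenvalues of $\beta$.
The jumps of $\beta$ are the numbers $-\ord(a-b)$ for distinct $a,b\in\Sigma(\beta)$.
\end{defn}

If $t$ is a jump, then $\beta^{[t]}\neq0$.
So $t=-v(\beta^{[t]})\in e^{-1}\Z$ when $x$ is adapted to $F[\beta]$.
By \eqref{trunc}, the jumps of $\beta^{>t}$ are the jumps of $\beta$ which exceed $t$.

\subsection{A criterion for semisimplicity}

The first lemma does not require tameness.

\begin{lem}
\label{separate}
Let $f\in A_{0}$ be an idempotent, $f\neq0,1$, which commutes with $\beta\in A$.
Suppose that $v([\beta,y])<v(y)-t$ for all nonzero $y\in fA(1-f)$.
Then no $\gamma\in\beta+A_{-t}$ is simple at level $t$.
\end{lem}

\begin{proof}
The hypothesis excludes $\gamma=0$.
Let $\gamma\neq0$ be simple at level $t$, with centralizer $B$.
We have $v([\gamma,f])\geq-t>k(\gamma)$, so $f\in B_{0}+A_{0+}$.
By lifting idempotents, there is an idempotent $f'\in B_{0}$ with $f'-f\in A_{0+}$, and $f'\neq0,1$.

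As $B$ is simple, there is a nonzero $z\in f'B(1-f')$.
Put $y=fz(1-f)$.
Then $v(y-z)>v(z)$, so $v(y)=v(z)$.
But $[\beta,y]=f[\beta-\gamma,z](1-f)$ lies in $A_{v(y)-t}$, a contradiction.
\end{proof}

\begin{prop}
\label{criterion}
Let $\beta$ be tame and let $x$ be adapted to $F[\beta]$.
Then $(\beta,x)$ is semisimple at level $t$ if and only if every jump of $\beta$ exceeds $t$.
\end{prop}

\begin{proof}
Suppose first that $E=F[\beta]$ is a field and $\beta\neq0$.
Let $-\mu$ be the least jump.
We show that $k(\beta)=\mu$.
This is clear if $E=F$.
Otherwise $\mu$ is the maximum of $\ord(a-b)$ over distinct eigenvalues $a,b$, and $\mu\geq v(\beta)$.
We may compute in $A=\End_{F}(E)$, where $B=E$.

By \eqref{blocksv}, $v([\beta,y])\leq v(y-\pi_{B}y)+\mu$.
Hence $k(\beta)\leq\mu$.
By \eqref{trunc}, the element $\gamma=\beta^{>-\mu}$ generates a proper subfield of $E$.
So there is $y\neq0$ commuting with $\gamma$ such that $\pi_{B}y=0$.
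After multiplying by an element of $E^{\times}$, we may assume $v(y)=0$.
Then $y\notin B_{0}+A_{0+}$, while $v([\beta,y])=v([\beta-\gamma,y])\geq\mu$.
Hence $k(\beta)\geq\mu$.

In general, we may now assume that each block is simple at level $t$, and we consider two blocks $k\neq l$.
If $\ord(a-b)<-t$ for all eigenvalues $a$ of $\beta^{(k)}$ and $b$ of $\beta^{(l)}$, then Lemma \ref{separate} applies on $V^{k}\oplus V^{l}$ by \eqref{blocksv}.
Otherwise $a^{>t}=b^{>t}$ for some such $a,b$.
The eigenvalues of $\gamma=(\beta^{(k)}+\beta^{(l)})^{>t}$ then form one Galois orbit over $F$, so $F[\gamma]$ is a field.
All its jumps exceed $t$, so $\gamma$ is simple at level $t$.
Thus $\beta$ is not semisimple at level $t$.
\end{proof}

\subsection{The defining sequence}
\label{defseq}

Let $(\beta,x)$ be a tame semisimple stratum with jumps $t_{0}<\dots<t_{s}$.
We take $s=-1$ if $\beta=0$, and we put $t_{-1}=0$.
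Define
\[
\beta_{0}=\beta,\qquad\beta_{j}=\beta^{>t_{j-1}}\quad(1\leq j\leq s+1),\qquad c_{j}=\beta_{j}-\beta_{j+1}.
\]
Put $B^{j}=\Cent_{A}(\beta_{j})$ and $\pi_{j}=\pi_{B^{j}}$.
Then $\beta_{s+1}=0$, $B^{0}\subset\dots\subset B^{s+1}=A$, $c_{j}\in F[\beta_{j}]$ and $v(c_{j})=-t_{j}$.
Truncation at any $t\in[t_{j-1},t_{j})$ identifies the same elements of $\Sigma(\beta)$.
Therefore
\begin{equation}
\label{constant}
F[\beta^{>t}]=F[\beta_{j}],\qquad\ker\beta^{>t}=\ker\beta_{j}\qquad(t_{j-1}\leq t<t_{j}).
\end{equation}
By Proposition \ref{criterion}, the recursive definitions for $\beta_{j}$ hold with $r=t_{j}$ and $\gamma=\beta_{j+1}$.
In particular,
\begin{equation}
\label{hj}
\hfra(\beta)=B^{0}_{0+}+\sum_{j=0}^{s}B^{j+1}_{t_{j}/2+},\qquad\jfra(\beta)=B^{0}_{0+}+\sum_{j=0}^{s}B^{j+1}_{t_{j}/2}.
\end{equation}

\section{Tame twisted Levi subgroups and generic characters}
\label{Levi}

\subsection{Comparison of groups}

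We use the standard dictionary between lattices and buildings (\cite{BL}, \cite{BS}, \cite{Le}, \cite{Sk0}).
If a tame subalgebra $E$ is generated by elements of $\gfra$, then $G'=G\cap\Cent_{A}(E)$ is a tame twisted Levi subgroup.
Its building consists of the points of $\Bscr(G)$ adapted to $E$.
We have $\Lie(G')_{x,t}=\Lie(G')\cap A_{t}$, and $G'_{x,t}=G'\cap(1+A_{t})$ for $t>0$.
The Moy--Prasad isomorphisms are induced by $g\mapsto g-1$.

Let $(\beta,x)$ be a tame semisimple stratum with $\beta\in\Lie(M)$ and $x\in\Bscr(M_{\beta})$.
Consider groups $M^{0}\subset\dots\subset M^{d}=M$, with repetitions allowed, and numbers $0=r_{-1}<\dots<r_{d-1}$.
We say that $(M^{i},r_{i})$ is \emph{attached to $\beta$} if $\Cent_{M}(\beta^{>t})$ equals $M^{i}$ for $r_{i-1}\leq t<r_{i}$ and $i<d$, and equals $M$ for $t\geq r_{d-1}$.
Then $M^{0}=M_{\beta}$ by \eqref{constant}.

\begin{lem}
\label{groups}
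If $(M^{i},r_{i})$ is attached to $\beta$, then
\begin{align*}
H^{1}\cap M&=M^{0}_{x,0+}M^{1}_{x,r_{0}/2+}\cdots M^{d}_{x,r_{d-1}/2+},\\
J^{1}\cap M&=M^{0}_{x,0+}M^{1}_{x,r_{0}/2}\cdots M^{d}_{x,r_{d-1}/2}.
\end{align*}
\end{lem}

\begin{proof}
Write $M=\Cent_{G}(\nu)$ for a cocharacter $\nu$, and put $R^{j}=B^{j}\cap\Cent_{A}(\nu)$.
Write either lattice in \eqref{hj} as $\sum_{j}B^{j}_{u_{j}}$, with $u_{j}$ increasing, and put $\mfra_{k}=\sum_{j\geq k}R^{j}_{u_{j}}$.
The projection onto $\Cent_{A}(\nu)$ preserves each $B^{j}_{t}$.
So the group to be computed is $M\cap(1+\mfra_{0})$.
Each $\mfra_{k}$ is closed under multiplication, and $\mfra_{k+1}$ is a closed ideal in it.

Put $\cay(y)=(1+y/2)(1-y/2)^{-1}$.
An element $g\in M\cap(1+\mfra_{k})$ equals $\cay(y)$ for some $y\in\gfra\cap\mfra_{k}$.
The element $y'=\pi_{R^{k}}(y)$ lies in $\gfra\cap R^{k}_{u_{k}}$, and $y-y'\in\mfra_{k+1}$.
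Hence $\cay(y')\in(M_{\beta_{k}})_{x,u_{k}}$ and $\cay(y')^{-1}g\in M\cap(1+\mfra_{k+1})$.
By induction,
\[
M\cap(1+\mfra_{0})=\prod_{j}(M_{\beta_{j}})_{x,u_{j}}.
\]
In this product, and in those of the statement, a factor may be omitted if its algebraic group equals the preceding one.
Both products then have the same first factor, followed by one factor for each $t$ at which $\Cent_{M}(\beta^{>t})$ increases, and these factors agree.
\end{proof}

\subsection{Generic characters and their extensions}

Let $M'$ be a tame twisted Levi subgroup of $M$, and put $\zfra(M')=\Lie(Z(M')^{\circ})$.
Over a tame extension, $M'$ is a product of general linear groups and at most one symplectic or special orthogonal group.
Since $p$ is odd, this has the following consequences.

First, $\zfra(M')$ is the space of elements of $\gfra$ fixed by the algebraic group $M'$.
It generates a tame subalgebra, to which all points of $\Bscr(M')$ are adapted.
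In particular, $c^{[t]}\in\zfra(M')$ for $c\in\zfra(M')$.

Second, $c\mapsto X_{c}$ identifies $\Lie(M')$ with its dual, compatibly with the filtrations.
Let $c\in\zfra(M')$, and let $\alpha$ be a root of $G$ for a maximal torus of $M'$.
In the standard coordinates one sees that $\dr\alpha(c)$ is a difference of two eigenvalues of $c$, and that $X_{c}(H_{\alpha})$ is $1$, $2$ or $4$ times $\dr\alpha(c)$.
Moreover, \textbf{GE1} implies \textbf{GE2} by \cite[Lemma 8.1]{Yu}, as $2$ is the only possible torsion prime.
So for $M'\subsetneq M''$, a character of $M'$ is $M''$-generic of depth $r$ relative to $x$ if and only if it equals $\psi_{c}$ on $M'_{x,r}$ for some $c\in\zfra(M')\cap A_{-r}$ such that
\begin{equation}
\label{GE}
\ord\dr\alpha(c)=-r\quad\text{for every root $\alpha$ of $M''$ outside $M'$.}
\end{equation}

Third, the fundamental group of the derived group of $M'$ has order prime to $p$, so the following result applies.

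\begin{prop}[{\cite[Lemma 3.5.2]{Ka}}]
\label{hypC}
Let $x\in\Bscr(M')$ and $t>0$.
If a character $\chi$ of $M'$ is trivial on $M'_{x,t+}$, then $\chi=\psi_{c}$ on $M'_{x,t/2+}$ for some $c\in\zfra(M')\cap A_{-t}$.
\end{prop}

The form $X_{c}$ vanishes on the root spaces outside $M'$.
So Yu's extension of $\chi$ at depth $t$ is the character $\hat{\chi}^{t}$ of $M'_{x,0+}M_{x,t/2+}$ which equals $\chi$ on the first factor and $\psi_{c}$ on the second.
This description gives the next lemma at once, since the same $c$ serves after each of the replacements.

\begin{lem}
\label{hat}
The map $\chi\mapsto\hat{\chi}^{t}$ is multiplicative.
If $t$ is increased, or if $M'\subset M$ are replaced by smaller groups whose buildings contain $x$, then $\hat{\chi}^{t}$ is replaced by its restriction.
\end{lem}

\section{Extensions of Heisenberg representations}
\label{Ext}

Two extensions of a Heisenberg representation differ by a character of a finite reductive quotient.
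For classical groups, twisting by such a character need not preserve cuspidality: the two nontrivial characters of $\SL_{2}(\mathbb{F}_{3})$ are cuspidal.
We show that this problem does not arise for good representations.

Let $\Xi$ be a cuspidal character datum of $M$.
We apply Definition \ref{good} with $K_{+}$, $K_{1}$, ${}^{\circ}K$, $K$, $M^{0}$ in place of $H^{1}\cap M$, $J^{1}\cap M$, $J_{M}$, $\hat{J}_{M}$, $M_{\beta}$.

\begin{prop}
\label{ext}
\leavevmode
\begin{enumerate}
\item The representation $\kappa_{\Xi}$ is good for $\theta_{\Xi}$.
\item Any representation of ${}^{\circ}K$ or $K$ which is good for $\theta_{\Xi}$ has the form $\kappa_{\Xi}\otimes\chi$, where the character $\chi$ is trivial on $K_{1}$ and on the unipotent elements of $M^{0}_{x,0}/M^{0}_{x,0+}$.
In particular, twisting by $\chi^{\pm1}$ preserves cuspidality.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta=\kappa_{\Xi}|_{K_{1}}$, and let $g\in M^{0}$.
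An operator $T\in\bigotimes_{j}\End(V_{j})$ which intertwines $\eta$ with ${}^{g}\eta$ is equivariant for each $Y^{i+1}\cap{}^{g}Y^{i+1}$.
The scalars in (Y1) are invariant under $g$.
So $T$ lies in the tensor product of the lines in (Y2), and
\begin{equation}
\label{one}
\dim\Hom_{K_{1}\cap{}^{g}K_{1}}(\eta,{}^{g}\eta)\leq1.
\end{equation}
For $g=1$ this shows that $\eta$ is irreducible.
Since $\epsilon_{\Xi}$ is trivial on pro-$p$ groups, (1) follows from (Y3).

By (Y1), $(K_{1}:K_{+})\leq(\dim\eta)^{2}$, and $\eta$ occurs $\dim\eta$ times in $\Ind_{K_{+}}^{K_{1}}\theta_{\Xi}$.
So $\eta$ is the only irreducible representation of $K_{1}$ containing $\theta_{\Xi}$.
A good representation $\kappa$ therefore extends $\eta$, and $\kappa\cong\kappa_{\Xi}\otimes\chi$ with $\chi$ trivial on $K_{1}$.

Choose an apartment of $M^{0}$ containing $x$, and a minimal parabolic subgroup containing the corresponding split torus.
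Let $U_{0}$ be its unipotent radical.
Then $S=(U_{0}\cap M^{0}_{x,0})K_{1}$ is a pro-$p$ group.
The Sylow pro-$p$ subgroups of ${}^{\circ}K$ are conjugate under $M^{0}_{x}$, so every $g\in M^{0}$ intertwines both $\kappa_{\Xi}|_{S}$ and $(\kappa_{\Xi}\otimes\chi)|_{S}$.
By \eqref{one}, the same nonzero operator does both.
Hence $\chi(k)=\chi(g^{-1}kg)$ for $k\in S\cap{}^{g}S$.

For $k\in U_{0}\cap M^{0}_{x,0}$, there is $g$ in the split torus with $g^{-1}kg\in M^{0}_{x,0+}$.
Thus $\chi(k)=1$.
The image of $U_{0}\cap M^{0}_{x,0}$ in $M^{0}_{x,0}/M^{0}_{x,0+}$ is a maximal unipotent subgroup, and (2) follows.
\end{proof}

\section{Factorization of tame semisimple characters}
\label{Fact}

This section takes place in $A^{\times}$.
Recall that every character of the multiplicative group of a central simple algebra over a local field factors through the reduced norm.

\begin{lem}
\label{phi}
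Let $x$ be adapted to a tame subalgebra $E$ with centralizer $B$.
Let $t>0$ and $c\in E_{-t}$.
\begin{enumerate}
\item There is a character $\phi$ of $B^{\times}$ such that $\phi=\psi_{c}$ on $1+B_{t/2+}$.
It can be chosen trivial on each simple factor of $B$ in which $c$ is zero.
\item The condition $\phi=\psi_{c}$ on $1+B_{t/2+}$ is independent of the adapted point $x$.
\item For such $\phi$, the map $\phi\circ\pi_{B}$ is a character of $1+B_{0+}+A_{t/2+}$, and it equals $\psi_{c}$ on $1+A_{t/2+}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u>0$ and $y\in B_{u}$.
The eigenvalues of $y$ have valuation at least $u$.
So $\Trd_{B/E}y\in E_{u}$ and
\[
\Nrd_{B/E}(1+y)\in1+\Trd_{B/E}y+E_{2u}.
\]
The hereditary order $B_{0}$ has reduced trace $\ofra_{E}$, so $\Trd_{B/E}(B_{u})=E_{u}$.
Successive approximation then gives $\Nrd_{B/E}(1+B_{u})=1+E_{u}$.

Since $\Trd_{A/F}=\Tr_{E/F}\circ\Trd_{B/E}$ on $B$, it follows that $\xi\circ\Nrd_{B/E}$ equals $\psi_{c}$ on $1+B_{t/2+}$ if and only if
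\[
\xi(1+z)=\psi(\Tr_{E/F_{0}}(cz))\qquad(z\in E_{t/2+}).
\]
This formula does not involve $x$.
It defines a character of $1+E_{t/2+}$, which extends to $E^{\times}$ factor by factor.
We obtain (1) and (2).

Let $h,h'\in1+B_{0+}+A_{t/2+}$.
Write $h=\pi_{B}h+y$ and $h'=\pi_{B}h'+y'$, with $y,y'\in A_{t/2+}\cap\ker\pi_{B}$.
Then $\pi_{B}(hh')-\pi_{B}(h)\pi_{B}(h')=\pi_{B}(yy')\in B_{t+}$.
As $\phi$ is trivial on $1+B_{t+}$, the map $\phi\circ\pi_{B}$ is multiplicative.
The last claim follows from $X_{c}\circ\pi_{B}=X_{c}$.
\end{proof}

In particular, suppose that $c\in\gfra$, and that $M'$ is a tame twisted Levi subgroup of $M$ which centralizes $E$, with $x\in\Bscr(M')$.
Then
\begin{equation}
\label{hatpi}
\widehat{\phi|_{M'}}{}^{\,t}=\phi\circ\pi_{B}\quad\text{on }M'_{x,0+}M_{x,t/2+}.
\end{equation}

Let $(\beta,x)$ be a tame semisimple stratum, with the notation of \S\ref{defseq}.

\begin{defn}
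A $\beta$-family is a sequence of characters $\phi_{j}$ of $(B^{j})^{\times}$, for $0\leq j\leq s$, such that $\phi_{j}=\psi_{c_{j}}$ on $1+B^{j}_{t_{j}/2+}$ and $\phi_{j}$ is trivial on the factor $\Aut_{D}(\ker\beta_{j})$.
\end{defn}

By \eqref{hj} and Lemma \ref{phi}, each $\phi_{j}\circ\pi_{j}$ is a character of $1+\hfra(\beta)$.

\begin{prop}
\label{factor}
For $0\leq u<t_{0}$, the set $\Cscr(\beta,u)$ consists of the restrictions to $\tilde{H}^{u+}(\beta)$ of the products $\prod_{j}\phi_{j}\circ\pi_{j}$, where $(\phi_{j})$ runs over the $\beta$-families.
\end{prop}

\begin{proof}
We use induction on $s$, the case $\beta=0$ being trivial.
We run the induction first for fields $F[\beta]$, and then in general.
Put $u'=\max\{u,t_{0}/2\}$.
Then $\tilde{H}^{u+}(\beta)=(1+B^{0}_{u+})\tilde{H}^{u'+}(\beta)$.

Let $\theta\in\Cscr(\beta,u)$.
By Definition \ref{sschar} (1) and induction, there is a $\beta_{1}$-family $(\phi_{j})_{j\geq1}$ such that
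\[
\theta^{0}=\theta\prod_{j\geq1}(\phi_{j}\circ\pi_{j})^{-1}
\]
equals $\psi_{c_{0}}$ on $\tilde{H}^{u'+}(\beta)$.
If $u>t_{0}/2$, take $\phi_{0}$ as in Lemma \ref{phi} (1).
Suppose $u\leq t_{0}/2$.
On $1+B^{0}_{u+}$, the characters $\theta$ and $\phi_{j}$ factor through the reduced norm of $B^{0}$.
They are trivial on the block $\ker\beta$, which is contained in each $\ker\beta_{j}$.
So $\theta^{0}|_{1+B^{0}_{u+}}$ extends to a character $\phi_{0}$ of $(B^{0})^{\times}$ trivial on that block.
In both cases $(\phi_{j})_{j\geq0}$ is a $\beta$-family, and $\theta^{0}=\phi_{0}\circ\pi_{0}$ by Lemma \ref{phi} (3).

Conversely, let $\theta$ be the product attached to a $\beta$-family.
Condition (1) of Definition \ref{sschar} holds by Lemma \ref{phi} (3) and induction.
Condition (2) holds because $\pi_{j}$ commutes with conjugation by $(B^{0})^{\times}$, and $\phi_{j}$ restricts to a character of $(B^{0})^{\times}$.
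This settles the case of a field.

For condition (3), fix a block $V^{k}$.
Its jumps $t'_{0}<\dots<t'_{s'}$ are among the $t_{j}$; put $t'_{-1}=0$.
If $t_{j}>t'_{s'}$, then $V^{k}\subset\ker\beta_{j}$, so $\phi_{j}\circ\pi_{j}$ is trivial on this block.
Next consider the indices $j$ with $t'_{l-1}<t_{j}\leq t'_{l}$.
By \eqref{constant}, $B^{j}\cap\End_{D}(V^{k})$ is the centralizer of $(\beta^{(k)})_{l}$ for each of them.
The restrictions of the corresponding $c_{j}$ to $V^{k}$ add up to $(\beta^{(k)})_{l}-(\beta^{(k)})_{l+1}$.
So the products of the restrictions of these $\phi_{j}$, for $l=0,\dots,s'$, form a $\beta^{(k)}$-family.
Its product is the restriction of $\theta$ to the block, and (3) follows from the case of a field.
\end{proof}

\section{Construction of a Yu datum from a Stevens datum}
\label{StoY}

\begin{prop}
\label{charStoY}
Let $(\beta,x)$ be a tame semisimple stratum with $\beta\in\gfra$ and $x\in\Bscr(G)$, and let $\theta\in\Cscr_{G}(\beta,x)$.
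There is a character datum $\Xi$ of $G$ at $x$ such that $(G^{i},r_{i})$ is attached to $\beta$ and
\[
K_{+}(\Xi)=H^{1},\qquad K_{1}(\Xi)=J^{1},\qquad\theta_{\Xi}=\theta.
\]
Its characters are generic relative to all points.
\end{prop}

\begin{proof}
By Proposition \ref{factor}, $\theta$ comes from a $\beta$-family $(\phi_{j})$.
Let $G^{0}\subsetneq\dots\subsetneq G^{d}=G$ be the distinct groups among $G_{\beta_{0}}\subset\dots\subset G_{\beta_{s+1}}$.
Put
\[
I_{i}=\{j\leq s\mid G_{\beta_{j}}=G^{i}\},\qquad\Phi_{i}=\prod_{j\in I_{i}}\phi_{j}|_{G^{i}},\qquad r_{i}=\max_{j\in I_{i}}t_{j}.
\]
Only $I_{d}$ can be empty, in which case we put $r_{d}=r_{d-1}$.

Let $j=\max I_{i}$.
Then $c_{j}\in\zfra(G^{i})$, $v(c_{j})=-r_{i}$, and $\Phi_{i}=\psi_{c_{j}}$ on $G^{i}_{x,r_{i}}$.
So $\Phi_{i}$ has depth $r_{i}$.
Suppose $i<d$, and let $\alpha$ be a root of $G^{i+1}=G_{\beta_{j+1}}$ outside $G^{i}=G_{\beta_{j}}$.
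Then $\dr\alpha(c_{j})=\dr\alpha(\beta_{j})$ is a nonzero difference of eigenvalues of $\beta_{j}$.
Its valuation is at most $-t_{j}$, because $t_{j}$ is the least jump of $\beta_{j}$.
It is also at least $v(c_{j})=-t_{j}$.
Thus \eqref{GE} holds and $\Phi_{i}$ is generic.
By Lemma \ref{phi} (2), the same is true at every point of $\Bscr(G^{i})$.

By \eqref{constant}, $(G^{i},r_{i})$ is attached to $\beta$, so Lemma \ref{groups} gives the equalities of groups.
Finally, Lemma \ref{hat} and \eqref{hatpi} give $\hat{\Phi}_{i}=\prod_{j\in I_{i}}\phi_{j}\circ\pi_{j}$ on $K_{+}$.
Hence $\theta_{\Xi}=\theta$.
\end{proof}

\begin{thm}
\label{Main1}
\leavevmode
\begin{enumerate}
\item For every tame cuspidal type $(\hat{J},\kappa\otimes\tau)$ there is a Yu datum $(\Xi,\rho)$ such that $J={}^{\circ}K(\Xi)$, $\hat{J}=K(\Xi)$ and $\kappa\otimes\tau\cong\kappa_{\Xi}\otimes\rho$.
\item Every tame semisimple type $(J_{P},\lambda_{P})$ is a Kim--Yu type.
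\end{enumerate}
\end{thm}

\begin{proof}
Let $\Xi$ be given by Proposition \ref{charStoY}.
In (1), $\Xi$ is cuspidal since $G^{0}=G_{\beta}$, and the groups agree.
By Proposition \ref{ext}, $\kappa\cong\kappa_{\Xi}\otimes\chi$, and $\rho=\chi\otimes\tau$ is cuspidal.
This proves (1).

For (2), put $M^{0}=M_{\beta}$.
It is a Levi subgroup of $G^{0}$ with the same split center as $M$.
The sequence $(M\cap G^{i},r_{i})$ is attached to $\beta$ in $M$.
So Lemmas \ref{groups} and \ref{hat} give
\begin{equation}
\label{inM}
K_{+}(\Xi_{M})=H^{1}\cap M,\qquad K_{1}(\Xi_{M})=J^{1}\cap M,\qquad\theta_{\Xi_{M}}=\theta|_{H^{1}\cap M}.
\end{equation}
Hence $J_{M}={}^{\circ}K(\Xi_{M})$, and by Proposition \ref{ext} we have $\lambda_{M}\cong\kappa_{\Xi_{M}}\otimes\rho$ with $\rho$ cuspidal.

Choose a cocharacter $\nu$ with centralizer $M$ whose weights on $\Lie(U)$ are positive.
Let $\nfra^{+}$ and $\nfra^{-}$ be the sums of its positive and negative weight spaces in $A$.
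Then $U=G\cap(1+\nfra^{+})$ and $U^{-}=G\cap(1+\nfra^{-})$.
Translating $x$ by $\delta\nu$ keeps it in $\Bscr(M^{0})$, and shifts the filtration on the weight $k$ subspace of $A$ by $k\delta$.
Take $\delta$ rational, small and of the appropriate sign, and let $y$ be the resulting point.
For $u\in\{0,t_{0}/2,\dots,t_{s}/2\}$ we then have
\begin{align*}
\nfra^{+}\cap A_{y,u}&=\nfra^{+}\cap A_{y,u+}=\nfra^{+}\cap A_{x,u},\\
\nfra^{-}\cap A_{y,u}&=\nfra^{-}\cap A_{y,u+}=\nfra^{-}\cap A_{x,u+}.
\end{align*}
In particular, $y$ is generic.
Each lattice $B^{j}_{t}$ is the sum of its intersections with the weight spaces.
So \eqref{hj} gives
\begin{align*}
H^{1}(\beta,y)\cap U&=J(\beta,y)\cap U=J(\beta,x)\cap U,\\
H^{1}(\beta,y)\cap U^{-}&=J(\beta,y)\cap U^{-}=H^{1}(\beta,x)\cap U^{-}.
\end{align*}

Replace $x$ by $y$ in $\Xi$.
This does not change the objects attached to $\Xi_{M}$.
By Lemma \ref{groups}, the group $\mathbf{K}$ of the Kim--Yu type of $(\Xi,M^{0},\rho)$ satisfies $H^{1}(\beta,y)\subset\mathbf{K}\subset J(\beta,y)$.
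By Theorem \ref{KYthm},
\[
\mathbf{K}=\bigl(H^{1}(\beta,x)\cap U^{-}\bigr)\,J_{M}\,\bigl(J(\beta,x)\cap U\bigr)=J_{P}.
\]
The Kim--Yu type restricts to $\lambda_{M}$ on $J_{M}$ and is trivial on the outer factors.
So it is $\lambda_{P}$.
\end{proof}

\section{Construction of a Stevens datum from a Yu datum}
\label{YtoS}

Generic elements for $M$ need not be generic for $G$ or for $A^{\times}$.
This happens even for $M=G=\SO_{2n}$, since not every difference of weights of $V$ is a root.
We therefore rebuild the characters one depth at a time.

\begin{prop}
\label{charYtoS}
Let $\Xi$ be a character datum of $M$ at a rational point $x$.
There are a tame semisimple stratum $(\beta,x)$ with $\beta\in\zfra(M^{0})$ and a character $\theta\in\Cscr_{G}(\beta,x)$ such that $(M^{i},r_{i})$ is attached to $\beta$ and
\[
K_{+}(\Xi)=H^{1}\cap M,\qquad K_{1}(\Xi)=J^{1}\cap M,\qquad\theta_{\Xi}=\theta|_{H^{1}\cap M}.
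\]
\end{prop}

\begin{proof}
If $r_{d}=0$, take $\beta=0$.
Otherwise we construct the following objects:
\begin{itemize}
\item a finite set $T\subset(0,r_{d}]$, with $T_{i}=T\cap(r_{i-1},r_{i}]$;
\item for $t\in T_{i}$, a nonzero element $b_{t}\in\zfra(M^{i})$ with $b_{t}=b_{t}^{[t]}$;
\item for $t\in T$, a character $\chi_{t}$ of $B(t)^{\times}$, where $B(t)=\Cent_{A}(b_{u}\mid u\geq t)$, as in Lemma \ref{phi} (1) for the element $b_{t}$ and the depth $t$;
\item characters $\omega_{i}$ of $M^{i}$ trivial on $M^{i}_{x,r_{i-1}+}$, with $\omega_{d+1}=1$, such that
\end{itemize}
\begin{equation}
\label{peel}
\Phi_{i}\cdot\omega_{i+1}|_{M^{i}}=\omega_{i}\prod_{t\in T_{i}}\chi_{t}|_{M^{i}}.
\end{equation}

\emph{Step 1: the construction.}
We proceed by descending induction on $i$.
Start with the character $\omega=\Phi_{i}\cdot\omega_{i+1}|_{M^{i}}$, which is trivial on $M^{i}_{x,r_{i}+}$.
If $\omega$ is trivial on $M^{i}_{x,r_{i-1}+}$, put $\omega_{i}=\omega$.
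Otherwise let $t$ be the largest number such that $\omega$ is nontrivial on $M^{i}_{x,t}$.
By Proposition \ref{hypC}, $\omega=\psi_{c}$ on $M^{i}_{x,t}$ for some $c\in\zfra(M^{i})\cap A_{-t}$.

Add $t$ to $T$ and put $b_{t}=c^{[t]}\in\zfra(M^{i})$.
As $v(c-b_{t})>-t$, we have $\omega=\psi_{b_{t}}$ on $M^{i}_{x,t}$, and so $b_{t}\neq0$.
All $b_{u}$ with $u\geq t$ lie in $\zfra(M^{i})$.
Hence they generate a tame subalgebra to which $x$ is adapted, and $M^{i}\subset B(t)^{\times}$.
Choose $\chi_{t}$ by Lemma \ref{phi}, replace $\omega$ by $\omega\chi_{t}^{-1}|_{M^{i}}$, and repeat.
The number $t\in e^{-1}\Z$ decreases each time, so the process stops.

When $i<d$, the first value of $t$ is $r_{i}$.
At that step we take $c=c'+c''$, where $c'$ satisfies \eqref{GE} and represents $\Phi_{i}$, and $c''\in\zfra(M^{i+1})$ represents $\omega_{i+1}$.
The roots of $M^{i+1}$ vanish on $c''$.
So $b_{r_{i}}$ also satisfies \eqref{GE}, and
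\begin{equation}
\label{cent}
\Cent_{M^{i+1}}(b_{r_{i}})=M^{i}.
\end{equation}

\emph{Step 2: the stratum.}
Put $\beta=\sum_{t\in T}b_{t}\in\zfra(M^{0})$.
The $b_{t}$ lie in one tame subalgebra, so $\beta^{[t]}=b_{t}$ by uniqueness of the standard expansion.
All jumps of $\beta$ lie in $T$ and are therefore positive.
By Proposition \ref{criterion}, $(\beta,x)$ is a semisimple stratum.
We have $F[\beta^{>t}]=F[b_{u}\mid u>t]$.
So \eqref{cent} shows that $(M^{i},r_{i})$ is attached to $\beta$, and Lemma \ref{groups} gives the equalities of groups.

\emph{Step 3: the character.}
We use the notation of \S\ref{defseq} for $\beta$.
Let $t\in T$ with $t_{j-1}<t\leq t_{j}$.
By \eqref{constant}, $B(t)=B^{j}$, and $b_{t}$ vanishes on $\ker\beta_{j}$.
The elements $b_{t}$ for these $t$ add up to $c_{j}$.
Hence the characters
\[
\phi_{j}=\prod_{t\in T,\ t_{j-1}<t\leq t_{j}}\chi_{t}
\]
form a $\beta$-family.
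By Proposition \ref{factor}, $\theta=\prod_{t\in T}\chi_{t}\circ\pi_{B(t)}|_{H^{1}}$ lies in $\Cscr_{G}(\beta,x)$.

Let $\Omega_{i}$ be the restriction of $\hat{\omega}_{i}^{r_{i}}$ to $K_{+}(\Xi)$, and put $\Omega_{d+1}=1$.
For $i<d$, Lemma \ref{hat} shows that $\hat{\omega}_{i+1}^{r_{i+1}}$ and the extension of $\omega_{i+1}|_{M^{i}}$ at depth $r_{i}$ are both restrictions of $\hat{\omega}_{i+1}^{r_{i}}$.
So they agree on $K_{+}(\Xi)$.
Extend both sides of \eqref{peel} at depth $r_{i}$ and use \eqref{hatpi}.
We obtain
\[
\hat{\Phi}_{i}\,\Omega_{i+1}=\Omega_{i}\prod_{t\in T_{i}}\chi_{t}\circ\pi_{B(t)}\qquad\text{on }K_{+}(\Xi).
\]
Since $\omega_{0}$ is trivial on $M^{0}_{x,0+}$, we have $\Omega_{0}=1$.
The product over $i$ now gives $\theta_{\Xi}=\theta|_{K_{+}(\Xi)}$.
\end{proof}

\begin{thm}
\label{Main2}
\leavevmode
\begin{enumerate}
\item For every Yu datum $(\Xi,\rho)$ of $G$, the pair $(K(\Xi),\kappa_{\Xi}\otimes\rho)$ is a tame cuspidal type.
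\item Every Kim--Yu type is a tame semisimple type.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $(\beta,\theta)$ from Proposition \ref{charYtoS} with $M=G$.
Then $G_{\beta}=G^{0}$, so $(\beta,x)$ is cuspidal and $\hat{J}=K(\Xi)$.
Let $\kappa$ be a representation of $\hat{J}$ whose restriction to $J$ is a $\beta$-extension of $\theta$.
By Proposition \ref{ext}, $\kappa\cong\kappa_{\Xi}\otimes\chi$ and $\tau=\chi^{-1}\otimes\rho$ is cuspidal.
Thus $\kappa_{\Xi}\otimes\rho\cong\kappa\otimes\tau$.

For (2), let the type be attached to $(\Xi,M^{0},\rho)$ at the generic point $y$.
A small translation of $y$ along the split center of $M$ changes neither $\mathbf{K}$ nor the objects attached to $\Xi_{M}$.
By Theorem \ref{KYthm}, it does not change the type.
So we may assume that $y$ is rational.

Apply Proposition \ref{charYtoS} to $\Xi$, as a datum of $G$, to obtain $(\beta,\theta)$.
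Then $\beta\in\zfra(G^{0})\subset\Lie(M)$ and $M_{\beta}=M^{0}$, so $(\beta,y)$ is cuspidal for $M$.
The equalities \eqref{inM} hold as before.
By Proposition \ref{ext}, $\kappa_{\Xi_{M}}$ is good for $\theta$.
So $\lambda_{M}=\kappa_{\Xi_{M}}\otimes\rho$ defines a tame semisimple type for any $P$ with Levi subgroup $M$.
By the proof of Theorem \ref{Main1} (2), this is the Kim--Yu type of $(\Xi,M^{0},\rho)$ at a small translate of $y$, which is the given type.
\end{proof}

\begin{rem}
\label{explicit}
In the linear case, (Y3) says that $\epsilon_{\Xi}\kappa_{\Xi}|_{J}$ is intertwined by $G_{\beta}$, so it is itself a $\beta$-extension.
With the choice $\kappa=\epsilon_{\Xi}\kappa_{\Xi}$, the depth-zero parts are related by $\tau=\epsilon_{\Xi}\otimes\rho$.
\end{rem}

\begin{cor}
\label{tame}
For an irreducible supercuspidal representation $\pi$ of $G$, the following are equivalent.
\begin{enumerate}
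\item $\pi$ arises from Yu's construction.
\item $\pi$ contains some $\theta\in\Cscr_{G}(\beta,x)$ with $\beta$ tame.
\item Whenever $\pi$ contains some $\theta\in\Cscr_{G}(\beta,x)$, the element $\beta$ is tame.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{Main2} shows that (1) implies (2).
Two characters of compact open subgroups which occur in $\pi$ intertwine, so (2) implies (3) by Theorem \ref{matching}.
If (3) holds, then $\pi$ is induced from a tame cuspidal type by Theorem \ref{exhS}, and (1) follows from Theorem \ref{Main1}.
\end{proof}

\begin{cor}
\label{blocks}
A Bernstein component $[M,\sigma]_{G}$ has a Kim--Yu type if and only if $\sigma$ arises from Yu's construction for $M$.
\end{cor}

\begin{proof}
The condition on $\sigma$ is stable under conjugation and unramified twists.
It is necessary by Theorem \ref{KYthm}.

Conversely, let $\sigma$ come from a Yu datum $(\Xi,\rho)$ of $M$.
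Proposition \ref{charYtoS} gives a tame stratum $(\beta,x)$, cuspidal for $M$, and a character $\theta\in\Cscr_{G}(\beta,x)$.
By Proposition \ref{ext}, $\kappa_{\Xi}$ is good for $\theta$.
Let $\tau$ be an irreducible constituent of $\rho|_{M^{0}_{x}}$.
Then $\lambda_{M}=\kappa_{\Xi}\otimes\tau$ occurs in $\sigma$.
By Theorem \ref{Main1} (2), the associated semisimple type is a Kim--Yu type covering $(J_{M},\lambda_{M})$.
By Theorem \ref{KYthm}, it is a type for $[M,\sigma]_{G}$.
\end{proof}

\section{Exhaustion by Yu's construction}
\label{Exh}

Suppose that the involution is orthogonal and $N=2n$.
Its discriminant is the class of $(-1)^{n}\Nrd(u)$ in $F^{\times}/F^{\times2}$, for any invertible $u\in\gfra$ (\cite[\S7]{KMRT}).
The discriminant determines the quasi-split inner form of $G$, and it is trivial exactly when that form is split.

\begin{thm}
\label{exhaust}
The following are equivalent.
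\begin{enumerate}
\item Every irreducible supercuspidal representation of $G$ arises from Yu's construction.
\item Every elliptic maximal torus of $G$ splits over a tamely ramified extension.
\item The condition in the table of Theorem \ref{D} holds.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{(1) implies (2).}
Let $S$ be an elliptic maximal torus which splits over no tame extension.
Choose $b\in\Lie(S)$ with $N$ distinct eigenvalues.
Then $G_{b}=S$, and $F[b]$ is a product of separable fields which is not tame.
Choose a rational point $x\in\Bscr(G)$ adapted to $F[b]$ (\cite{BL}, \cite{BS}, \cite{Sk0}), and put $\beta=\varpi^{-h}b$.

For large $h$, every block of $\beta$ is simple at level $0$.
The operator $[b,\cdot\,]$ is invertible on $\Hom_{D}(V^{l},V^{k})$ for $k\neq l$.
So for large $h$, Lemma \ref{separate} applies with $t=0$ to every pair of blocks.
Thus $(\beta,x)$ is a semisimple stratum, and it is cuspidal for $G$.
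Any $\theta$ and $\kappa$, together with $\tau=1$, give a cuspidal type.
By Corollary \ref{tame}, the representation induced from it does not arise from Yu's construction.

\emph{(2) implies (3).}
Suppose that (3) fails.
Elliptic maximal tori transfer between inner forms (\cite[\S3.2]{Ka}).
So it suffices to find a wildly ramified elliptic maximal torus in one inner form of $G$.
In the linear case, take a separable, totally ramified extension of degree $N$.

In the classical case, fix a separable, totally ramified extension $L/F_{0}$ of degree $p$.
Let $E$ be a product of separable fields, each with a nontrivial involution.
Its group of elements $z$ with $z\bar{z}=1$ is an anisotropic maximal torus in the isometry group of a trace form on $E$.
In the unitary case take $E=LF\times F^{N-p}$.
Otherwise take
\[
E=L(\sqrt{\delta_{0}})\times F(\sqrt{\delta_{1}})\times\dots\times F(\sqrt{\delta_{n-p}})
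\]
with non-squares $\delta_{k}\in F^{\times}$, and add a line in the case of $\SO_{2n+1}$.
The splitting field of the torus contains $L$.

In the case of $\SO_{2n}$, the element $u=(\sqrt{\delta_{k}})_{k}$ shows that the discriminant is $\delta_{0}\delta_{1}\cdots\delta_{n-p}$.
The group $F^{\times}/F^{\times2}$ is the Klein four-group.
So this product takes every value if $n>p$, and every nontrivial value if $n=p$.
This covers all cases in which (3) fails.

\emph{(3) implies (1).}
Suppose that (1) fails.
By Theorems \ref{exhS} and \ref{Main1}, there is a cuspidal stratum such that some field factor $E$ of $F[\beta]$ is wildly ramified over $F$.
Then $p$ divides $[E:F]$, and $[E:F]\leq N$.
In the linear case $E=F[\beta]$, so $p\mid N$.
In the unitary case we obtain $p\leq N$.

In the remaining cases, $E$ is stable under the involution, because $G_{\beta}$ has compact center.
The involution is nontrivial on $E$; let $E^{+}$ be its fixed field.
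Then $2p$ divides $[E:F]$, so $p\leq n$.

It remains to consider an orthogonal involution with $N=2p$.
Here $E=F[\beta]$ and $[E^{+}:F]=p$.
As $p$ is odd, the map $F^{\times}/F^{\times2}\to(E^{+})^{\times}/(E^{+})^{\times2}$ is injective.
Both groups have order $4$, so it is bijective.
Hence $E=E^{+}(u)$ with $u^{2}=\delta$ a non-square in $F^{\times}$ and $\bar{u}=-u$.
The discriminant is $(-1)^{p}(-\delta)^{p}=\delta^{p}$, which is not a square.
So $G$ is not an inner form of split $\SO_{2p}$, and (3) fails in every case.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[Bl]{Bl} C. Blondel, \emph{Repr\'esentation de Weil et $\beta$-extensions}, Ann. Inst. Fourier 62 (2012).

\bibitem[BN]{BN} A. Bourgeois and M. Nevins, \emph{Lifting semisimple characters of $p$-adic types from fixed-point subgroups}, arXiv:2602.13018.

\bibitem[BL]{BL} P. Broussous and B. Lemaire, \emph{Building of $\GL(m,D)$ and centralizers}, Transform. Groups 7 (2002).

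\bibitem[BS]{BS} P. Broussous and S. Stevens, \emph{Buildings of classical groups and centralizers of Lie algebra elements}, J. Lie Theory 19 (2009).

\bibitem[BK1]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, 1993.

\bibitem[BK2]{BK2} C. J. Bushnell and P. C. Kutzko, \emph{Semisimple types in $\GL_{n}$}, Compositio Math. 119 (1999).

\bibitem[Fi1]{Fi1} J. Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. 193 (2021).

\bibitem[Fi2]{Fi2} J. Fintzen, \emph{On the construction of tame supercuspidal representations}, Compositio Math. 157 (2021).

\bibitem[Fi3]{Fi3} J. Fintzen, \emph{Tame tori in $p$-adic groups and good semisimple elements}, Int. Math. Res. Not. (2021).

\bibitem[FKS]{FKS} J. Fintzen, T. Kaletha and L. Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023).

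\bibitem[HM]{HM} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008).

\bibitem[Ho]{Ho} R. Howe, \emph{Tamely ramified supercuspidal representations of $\GL_{n}$}, Pacific J. Math. 73 (1977).

\bibitem[Ka]{Ka} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. 32 (2019).

\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, in Progr. Math. 323, 2017.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[KSS]{KSS} R. Kurinczuk, D. Skodlerack and S. Stevens, \emph{Endo-parameters for $p$-adic classical groups}, Invent. Math. 223 (2021).

\bibitem[Le]{Le} B. Lemaire, \emph{Comparison of lattice filtrations and Moy--Prasad filtrations for classical groups}, J. Lie Theory 19 (2009).

\bibitem[May]{May} A. Mayeux, \emph{Comparison of Bushnell--Kutzko and Yu's constructions of supercuspidal representations}, arXiv:2001.06259.

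\bibitem[MY]{MY} A. Mayeux and Y. Yamamoto, \emph{Comparing Bushnell--Kutzko and S\'echerre's constructions of types for $\GL_{N}$ and its inner forms with Yu's construction}, arXiv:2112.12367.

\bibitem[MS]{MS} M. Miyauchi and S. Stevens, \emph{Semisimple types for $p$-adic classical groups}, Math. Ann. 358 (2014).

\bibitem[Se]{Se} V. S\'echerre, \emph{Repr\'esentations lisses de $\GL(m,D)$, I: caract\`eres simples}, Bull. Soc. Math. France 132 (2004).

\bibitem[SS1]{SS} V. S\'echerre and S. Stevens, \emph{Repr\'esentations lisses de $\GL_{m}(D)$, IV: repr\'esentations supercuspidales}, J. Inst. Math. Jussieu 7 (2008).

\bibitem[SS2]{SS6} V. S\'echerre and S. Stevens, \emph{Smooth representations of $\GL_{m}(D)$, VI: semisimple types}, Int. Math. Res. Not. (2012).

\bibitem[Sk0]{Sk0} D. Skodlerack, \emph{The centralizer of a classical group and Bruhat--Tits buildings}, Ann. Inst. Fourier 63 (2013).

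\bibitem[Sk1]{Sk1} D. Skodlerack, \emph{Semisimple characters for inner forms I: $\GL_{m}(D)$}, Algebr. Represent. Theory 25 (2022).

\bibitem[Sk2]{Sk2} D. Skodlerack, \emph{Semisimple characters for inner forms II: quaternionic forms of $p$-adic classical groups ($p$ odd)}, Represent. Theory 24 (2020).

\bibitem[Sk3]{Sk3} D. Skodlerack, \emph{Cuspidal irreducible complex or $\ell$-modular representations of quaternionic forms of $p$-adic classical groups for odd $p$}, Monatsh. Math. 201 (2023).

\bibitem[SkS]{SkS} D. Skodlerack and S. Stevens, \emph{Intertwining semisimple characters for $p$-adic classical groups}, Nagoya Math. J. 238 (2020).

\bibitem[SY]{SY} D. Skodlerack and S. Ye, \emph{Semisimple types for quaternionic forms of $p$-adic classical groups and compatible beta-extensions}, arXiv:2607.01074.

\bibitem[St1]{St1} S. Stevens, \emph{Semisimple characters for $p$-adic classical groups}, Duke Math. J. 127 (2005).

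\bibitem[St2]{St2} S. Stevens, \emph{The supercuspidal representations of $p$-adic classical groups}, Invent. Math. 172 (2008).

\bibitem[Ya]{Ya} Y. Yamamoto, \emph{Comparison of types for inner forms of $\GL_{N}$}, arXiv:2005.02622.

\bibitem[Yu]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001).

\end{thebibliography}

\end{document}
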